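# Gromov hyperbolic pseudoconvex domains with analytic discs in the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arosio, Dall'Ara and Fiacchi asked whether an analytic disc in the boundary prevents a smoothly bounded, Kobayashi complete domain in $\mathbb C^n$ from being Gromov hyperbolic. We show that the answer is yes for $n=2$ and no for every $n\ge3$. We also show that Gromov hyperbolicity does not imply finite type, even in $\mathbb C^2$.

## 1. Introduction

Throughout, "smooth" means $C^\infty$. Completeness and Gromov hyperbolicity refer to the Kobayashi distance $k$, and $\kappa$ is the Kobayashi–Royden metric.

Bounded strongly pseudoconvex domains are Gromov hyperbolic (Balogh–Bonk [BB]), as are smoothly bounded pseudoconvex domains of finite type in $\mathbb C^2$ (Fiacchi [F1]). Edigarian [E1] recently showed that finite type is not sufficient in $\mathbb C^3$.

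The known necessary conditions concern domains with some convexity, or special families.

- A boundary disc is an obstruction for smooth bounded convex domains (Gaussier–Seshadri [GS]; see also [NTT]) and for bounded $\mathbb C$-convex domains with $C^1$ boundary (Zimmer [Z2]).
- Gromov hyperbolicity is equivalent to finite type for smooth bounded domains that are convex (Zimmer [Z1]) or $\mathbb C$-convex (Sarkar [S]).
- Worm domains are not Gromov hyperbolic (Arosio–Dall'Ara–Fiacchi [ADF]).

Zimmer [Z2] gave a Gromov hyperbolic domain with boundary discs, but its boundary is not smooth. The following question is posed in [ADF].

> Is an analytic disc in the boundary an obstruction to Gromov hyperbolicity for a smoothly bounded complete Kobayashi hyperbolic domain $\Omega\Subset\mathbb C^n$?

Complete domains are pseudoconvex, so Theorems A and B answer it in every dimension.

**Theorem A.** *For every $n\ge3$ there is a smoothly bounded pseudoconvex domain in $\mathbb C^n$ that is complete and Gromov hyperbolic, and whose boundary contains a complex affine disc.*

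**Theorem B.** *A smoothly bounded pseudoconvex domain in $\mathbb C^2$ whose boundary contains a nonconstant analytic disc is not Gromov hyperbolic.*

Theorem B does not extend to points of infinite type, so the converse of [F1] is false.

**Theorem C.** *There is a smoothly bounded pseudoconvex domain in $\mathbb C^2$ that is complete and Gromov hyperbolic and has a boundary point of infinite type.*

We follow the two-sided strategy that Fiacchi [F2] used for the minimal metric, building on [BB, BS, Z1]. Metric estimates identify the space with a hyperbolic filling, while a boundary disc together with quasi-geodesic normal lines produces fat polygons.

In our examples the normal lines fail to be quasi-geodesics. We dig deep, narrow wells in the defining function, and these act as shortcuts. Shortcuts in the normal direction appear in [FL], and Edigarian [E2] uses them to destroy completeness. Here we prescribe their speed from point to point, which turns the flat region near the disc into a hyperbolic filling and preserves completeness.

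**Notation.** $\mathbb D_r$ is the disc of radius $r$, $\mathbb B$ is the unit ball, and $\mathcal L_f$ is the Levi form of $f$. We abbreviate plurisubharmonic to psh. Constants $c,C$ and those in $\lesssim,\asymp$ are independent of the points and indices considered.

## 2. A filling criterion

Let $Y\subset X$ be subsets of a metric space. We say that $X$ *funnels to* $Y$ if there are a constant $C\geq1$ and maps ("rays") $\gamma_x:[0,h(x)]\to X$, $x\in X$, satisfying the following. For $x\in Y$ we require $h(x)=0$ and $\gamma_x(0)=x$.

**(F1)** $\gamma_x(0)\in Y$, $\ k(\gamma_x(h(x)),x)\le C$, and $k(\gamma_x(s),\gamma_x(t))\le C(|s-t|+1)$.

**(F2)** For every $R$ there is $T$ such that $k(\gamma_x(s),\gamma_{x'}(s'))\le R$ implies
$$|s-s'|\le T,\qquad k(\gamma_x(t),\gamma_{x'}(t))\le C\quad(0\le t\le s-T).$$

It suffices to check (F2) when $s\ge s'$ and $s$ is large in terms of $R$. If $X$ lies within bounded distance of $Y$, it funnels to $Y$ with $h=0$.

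**Lemma 1.** *Funnelling is transitive. A geodesic space that funnels to a point is Gromov hyperbolic.*

*Proof.* Let $X$ funnel to $Y$ by "upper" rays $\gamma$, and $Y$ to $Y'$ by "lower" rays $\gamma'$. Assign to $x$ the ray $\gamma'_{\gamma_x(0)}$ followed by $\gamma_x$. Then (F1) is clear.

Take two points on such rays at distance at most $R$. If neither has upper parameter greater than $T(R)$, slide both to the lower rays. This changes distances and parameters by amounts depending only on $R$, and (F2) for $\gamma'$ applies.

Otherwise both points lie on upper rays, since by (F2) a point of upper parameter greater than $T(R)$ is not within $R$ of $Y$. By (F2), the upper rays become $C$-close and remain so down to parameter $0$. The lower rays then have nearly equal lengths and stay close, with bounds independent of $R$. This proves transitivity.

Now suppose that the space funnels to a point. Let $(x|y)$ be the supremum of those $s\le\min(h(x),h(y))$ for which $\gamma_x,\gamma_y$ are $C$-close on $[0,s]$. By (F2),
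$$(x|y)\ge\min\{(x|z),(z|y)\}-T(2C).$$
Put $P(x,y)=\{x,y\}\cup\gamma_x[(x|y),h(x)]\cup\gamma_y[(x|y),h(y)]$. The inequality and (F1) show that $P(x,y)$ lies in a uniform neighbourhood of $P(x,z)\cup P(z,y)$. By (F2), its diameter is uniformly bounded when $k(x,y)\le2C$.

Join points at distance at most $2C$ by edges. The resulting graph is quasi-isometric to the space, and each $P(x,y)$ spans a connected subgraph containing $x,y$. A connected graph with such a family of subgraphs, having the two properties just proved, is hyperbolic by Bowditch's criterion [Bo, Proposition 3.1]. ∎

## 3. Domains with wells

### 3.1. Construction

Fix $\beta=1/10$. Let $\varphi\ge0$ be a smooth psh exhaustion of $\mathbb C^N$. Assume that its zero set $K$ is a nonempty subset of $\overline{\mathbb B}$ and that $\varphi$ is strictly psh off $K$. Put $\eta=\log(1/\varphi)$. In this section $o(\cdot)$ refers to $\eta\to\infty$.

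Call $\varphi$ *admissible* if each $Z\notin K$ near $K$ has a complex affine automorphism $T_Z$ with $T_Z(0)=Z$ such that, with $\eta=\eta(Z)$:

- **(T1)** On $\mathbb B$, the function $\varphi\circ T_Z/\varphi(Z)$ takes values in $(1/2,2)$ and has uniformly bounded $C^3$ norm. Its Levi form at $0$ is at least $\eta^{-\beta}|v|^2$.
- **(T2)** $\|(dT_Z)^{-1}\|\le e^{o(\eta)}$.
- **(T3)** $\{\varphi\le\eta\,\varphi(Z)\}\subset T_Z(\exp(\eta^\beta)\mathbb B)$.

Fix an admissible $\varphi$ and a *gain* $G$, meaning a function defined near $K$, off $K$, with $G\le\eta^\beta$ and $G\to\infty$ at $K$.

Let $\mu$ be a smooth positive function of $\varphi>0$ that equals $\varphi\eta^{-4\beta}$ near $K$ and is constant for $|Z|\ge3/2$. Set $\mu=0$ on $K$. Composing $T_Z$ with a linear map of norm at most $\eta^{-3\beta/2}$, whose inverse has norm $O(\eta^{2\beta})$, we obtain an affine map $A_Z$ with
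$$\varphi(A_Z\xi)=\operatorname{Re}Q_Z(\xi)+\mu(Z)\big(|\xi|^2+\omega_Z(\xi)\big).\tag{1}$$
Here $Q_Z$ is a holomorphic quadratic polynomial and $\omega_Z$ has zero $2$-jet at $0$. On $10\mathbb B$ we have $Q_Z=(1+o(1))\varphi(Z)$ and $\|\omega_Z\|_{C^3}\lesssim\eta^{-\beta/2}$.

For small $\varepsilon_0$, choose a maximal family of points $Z_i$ with $0<\varphi(Z_i)<\varepsilon_0$ whose *cells* $B_i=A_i(\overline{\mathbb B})$ are disjoint. A subscript $i$ denotes evaluation at $Z_i$. If $A_Z(\overline{\mathbb B})$ meets $B_i$, then (1) at a common point shows that $d(A_i^{-1}A_Z)$ is almost unitary. Hence every $Z$ with $0<\varphi(Z)<\varepsilon_0$ has a *neighbour* $Z_i$, satisfying
$$Z\in A_i(3\mathbb B),\qquad Z_i\in A_Z(3\mathbb B).$$
The cells are locally finite off $K$.

For $L\ge10$ choose a smooth $g>0$ on $[0,\infty)$, with each derivative bounded uniformly in $L$, such that
$$g(s)\asymp(1+s)^{-2}+(1+|s-L|)^{-2}\quad(s\le L+1),\qquad g(s)=e^{L-s}\quad(s\ge L+1).$$
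Define $\Gamma$ by $\Gamma(0)=0$ and $\Gamma'(s)=\int_s^\infty g$. Then $\Gamma'\asymp1$ on $[0,L+3]$. Put
$$W_L(\xi)=\varepsilon_1\chi_0(|\xi|)\,\Gamma(-\log|\xi|^2),$$
where $\chi_0$ is a nonincreasing cutoff, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$.

Near $0$ we have $W_L=\text{const}-\varepsilon_1e^L|\xi|^2$, so $W_L$ is smooth. It is radially nonincreasing, and
$$W_L(0)\asymp L,\quad W_L(\xi)\lesssim\log^+\tfrac1{|\xi|},\quad W_L(\xi)-W_L(2\xi)\lesssim1,\quad\|W_L\|_{C^m}\le e^{C_mL}.\tag{2}$$
Also, $-W_L$ is psh for $|\xi|<1/2$ and has $C^2$ norm $O(\varepsilon_1)$ elsewhere. Fix $\varepsilon_1$ so that $|\xi|^2/4-W_L$ is psh for all $L$.

Set
$$L_i=G_i\eta_i^{4\beta},\qquad S_i=\mu_iW_{L_i}\circ A_i^{-1},\qquad S=\sum_iS_i,\qquad\rho=\varphi-S.$$
The $i$-th well has depth $b_i=S_i(Z_i)\asymp G_i\varphi_i$. Since $L_i\le\eta_i^{1/2}$, (T2) gives $\|S_i\|_{C^m}\le e^{-\eta_i+o(\eta_i)}$ for each $m$. The supports are disjoint, so $S$ is smooth and vanishes to infinite order on $K$. By (1), the functions $\rho-\varphi/2$ and $\rho+S_i-\varphi/2$ are psh.

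Let $\Theta$ be a smooth convex function of $|Z|^2$ that vanishes exactly for $|Z|\le2$ and is positive elsewhere. Define
$$\Omega=\{(Z,w)\in\mathbb C^{N+1}:|w|^2e^{2\rho(Z)}+\Theta(Z)<1\}.$$
This is a smoothly bounded domain with a psh defining function. Its boundary contains $\Sigma=K\times\partial\mathbb D$ and is strongly pseudoconvex off $\Sigma$.

Define the *height* and the *depth* by
$$H=-\log|w|,\qquad D=-\tfrac12\log(|w|^2e^{2\rho}+\Theta).$$
We have $H>\rho$ on $\Omega$, and $D=H-\rho$ for $|Z|\le2$. There we use two kinds of moves.

- *Horizontal* discs ($w$ constant) on which $\varphi<H$ lie in $\Omega$.
- A *vertical* move from $(Z,w)$ to $(Z,w')$, of depths $D,D'$, costs at most $C|\log(w'/w)|/\min(D,D')$.

Suppose that $Z$ has neighbour $Z_i$ and that $H\ge2\varphi(Z)$. Then
$$k\big((Z,w),(Z,e^{-a}w)\big)\lesssim\eta(Z)^{-\beta}+a/b_i\qquad(a\ge0).\tag{3}$$
Indeed, move horizontally to $Z_i$ inside $T_Z(\mathbb B)$. The depth there is at least $b_i$. Move vertically, and return horizontally.

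### 3.2. The metric in a collar

**Lemma 2.** *For $Z\notin K$ near $K$ there are a locally biholomorphic $\Psi:\mathbb B\to\mathbb C^N$ with $\Psi(0)=Z$ and a holomorphic $Q$ such that*
$$\rho\circ\Psi=\operatorname{Re}Q+\mu(Z)\psi,$$
*where $\psi$ has zero $1$-jet at $0$, uniformly bounded second derivatives, and $\mathcal L_\psi\ge c|v|^2$.*

*Proof.* The $1$-jet can be absorbed into $Q$, so only second derivatives matter. If $Z$ lies in no $A_i(e^{-1}\mathbb B)$, take $\Psi(v)=A_Z(cv)$.

Otherwise write $Z=A_i\xi_0$, $L=L_i$, $s=-\log|\xi|^2$ and $s_0=s(\xi_0)$. If $s_0\ge L+2$, take $\Psi(v)=A_i(\xi_0+ce^{-L/2}v)$. On this chart $W_L$ is the explicit quadratic above.

If $2\le s_0\le L+2$, rotate so that $\xi_0=(|\xi_0|,0)$, and put
$$\ell=1+\min(s_0,|L-s_0|),\qquad\xi(v)=|\xi_0|e^{c\ell v_1}(1,cv'),\qquad\Psi=A_i\circ\xi.$$
Then $s=s_0-2c\ell\operatorname{Re}v_1-\log(1+c^2|v'|^2)$. For small $c$ we have $|\xi|<1/2$, $\Gamma'(s)\asymp1$ and $-\Gamma''(s)\asymp\ell^{-2}$. So $-\Gamma(s)$ has bounded second derivatives in $v$ and a uniformly positive Levi form. The remaining term $|\xi|^2+\omega_i$ is psh. Its second derivatives in $v$ are bounded because $\ell^2|\xi|\lesssim1$. ∎

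**Lemma 3.** *There is $\varepsilon>0$ such that, if $x=(Z,w)$ with $Z$ near $K$ and $0<D\le\varepsilon\mu(Z)$, then*
$$\kappa(x;v)\asymp\frac{|\partial D(v)|}{D}+\Big(\frac{\mathcal L_\rho(Z;v_Z)}{D}\Big)^{1/2}.$$

*Proof.* Write $D=D(x)$ and $\mu=\mu(Z)$. The map $(v,\lambda)\mapsto(\Psi(v),we^{Q(0)-Q(v)+\lambda})$ sends $\{|v|^2<cD/\mu,\ |\lambda|<D/2\}$ into $\Omega$. This gives the upper bound.

Let $(Z(\lambda),w(\lambda))$ be a holomorphic disc in $\Omega$ centred at $x$, and put $\mathcal E=\mathcal L_\rho(Z;Z')$. The subharmonic function $\log|w|+\rho(Z)$ is negative and equals $-D$ at $0$. Jensen's formula gives $\int_{\mathbb D_{3/4}}\mathcal E\lesssim D$.

Put $\xi=A_{Z(0)}^{-1}\circ Z$. Since $\mathcal L_\rho\ge\mathcal L_\varphi/2$, the part of $\xi|_{\mathbb D_{3/4}}$ in $3\mathbb B$ has area $O(\varepsilon)$, counted with multiplicity. By Fubini and Cauchy–Schwarz, $\min(|\xi|,3)$ oscillates by less than $1$ on some circle $|\lambda|=r\in(1/2,3/4)$. If $|\xi|\ge2$ somewhere on this circle, then $|\xi|>1$ on all of it. Lelong's inequality would then give area at least $\pi$ in $\mathbb B$, which is impossible. So $|\xi|<2$ on $\mathbb D_{1/2}$, and $\mu(Z(\lambda))\asymp\mu$ there.

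We now use Heinz's maximum argument. Let $\lambda_0$ maximize $(1/2-|\lambda|)^2\mathcal E$ on $\overline{\mathbb D}_{1/2}$. We may assume that the maximum is positive. Put $r_0=(1/2-|\lambda_0|)/2$ and $\mathcal E_0=\mathcal E(\lambda_0)$. Then $\mathcal E\le4\mathcal E_0$ for $|\lambda-\lambda_0|<r_0$.

It follows that $Z$ lifts through the chart of Lemma 2 at $Z(\lambda_0)$, on the disc about $\lambda_0$ of radius $r_1=\min(r_0,c\sqrt{\mu/\mathcal E_0})$. The submean inequality for the derivative of the lift gives $r_1^2\mathcal E_0\lesssim D$. For small $\varepsilon$ this forces $r_1=r_0$. Thus $\mathcal E\lesssim D$ on $\mathbb D_{1/4}$.

Consequently $Z=\Psi\circ v$ on $\mathbb D_{1/4}$, in the chart at $Z(0)$, with $|v|^2\lesssim D/\mu$. The holomorphic function $f=we^{Q(v)}$ satisfies $\log|f|\le CD$ and $\log|f(0)|=-D$. By Schwarz–Pick,
$$2|\partial D(Z'(0),w'(0))|=|f'(0)/f(0)|\lesssim D.\qquad∎$$

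Near a compact subset of $\partial\Omega\setminus\Sigma$ we use instead the classical strongly pseudoconvex estimate [Gr, BB]:
$$\kappa(x;v)\asymp|\partial D(v)|/D+|v|/\sqrt D.\tag{4}$$
This estimate is local because, by Cauchy's estimates, a disc in a bounded domain maps a fixed smaller disc close to its centre.

### 3.3. Discs near $\Sigma$

Put $\delta=\max(H,\varphi_i/4)$ over $B_i$, and $\delta=H$ elsewhere. Since $H>\varphi$ wherever $S=0$, this function is locally Lipschitz on $\Omega\setminus\{w=0\}$. It satisfies $|d\delta|\le|dH|$ and $\delta\asymp H^++\varphi$. It tends to $0$ exactly at $\Sigma$.

**Lemma 4.** *Let $(Z,w):\mathbb D\to\Omega$ be holomorphic with centre $x$, where $\delta(x)$ is small.*

1. *$\varphi\circ Z\lesssim\delta(x)$ on $\mathbb D_{1/8}$.*
2. *If $H(x)\le0$, then $Z(\mathbb D_{1/8})$ lies in one cell.*
3. *If $S\circ Z\le b\le1$ on $\mathbb D_r$, then $|w'(0)|\lesssim(\delta(x)+b)/r$.*

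*Proof.* Part 3 is Schwarz–Pick, since $|w|<e^b$ on $\mathbb D_r$.

Let $M_r$ denote the mean over $|\lambda|=r$. The psh function $U=\log|w|+\rho-\varphi/2$ is less than $-\varphi/2$ on $\Omega$. Hence
$$\tfrac12M_r(\varphi\circ Z)\le H(x)+S(Z(0)).$$
As $\varphi\circ Z$ is nonnegative and subharmonic, this proves part 1 if $Z(0)$ lies in no cell, or if $Z(0)\in B_i$ and $H(x)\ge b_i$. In both cases $H(x)>0$. Parts 1 and 2 are also clear if $Z(\mathbb D_{1/8})$ lies in one cell.

In the remaining case, $Z(0)\in B_i$, the disc $Z(\mathbb D_{1/8})$ leaves $B_i$, and $\varphi\circ Z\lesssim b_i$ on $\mathbb D_{1/2}$. By (T3), the map $\xi=A_i^{-1}\circ Z$ satisfies $|\xi|\le M:=\exp(2\eta_i^\beta)$ on $\mathbb D_{1/2}$.

The nonnegative superharmonic function $\log(M/|\xi|)$ is at most $\log M$ at some point of $\mathbb D_{1/8}$. The Poisson inequality bounds its mean $M_{1/4}$ by $3\log M$. By (2),
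$$M_{1/4}(S_i\circ Z)\lesssim\mu_i\eta_i^\beta=o(\varphi_i).$$
The submean inequality for $U+S_i$ now gives
$$\tfrac12M_{1/4}(\varphi\circ Z)\le H(x)-\tfrac12\varphi(Z(0))+o(\varphi_i).$$
This proves part 1. It also shows that $H(x)>0$ in this case, which proves part 2. ∎

### 3.4. Reduction to high points

Fix any sufficiently small $H_0>0$. Call a point of $\Omega$ *high* if $2\varphi(Z)\le H\le H_0$. Let $\mathcal H$ be the set of high points.

**Proposition 5.** *$\Omega$ funnels to $\mathcal H$. If $\delta$ is bounded away from $0$ on every $k$-bounded set, then $\Omega$ is complete.*

*Proof.* **The collar.** This step is an expanding-collar argument, as in [BB, F2, WZ]. Put $X_1=\{D\ge\varepsilon\mu\}$ and $h=\log^+(\varepsilon\mu/D)$. By (1), $|d\log\mu|\lesssim(\mathcal L_\rho/\mu)^{1/2}$ near $K$. Lemma 3 and (4) therefore show that $h$ is $k$-Lipschitz.

Choose a smooth flow near $\partial\Omega$ that increases $D$ at unit speed and equals $w\mapsto e^{-t}w$ for $|Z|\le7/4$. It preserves $\mu$. For $x\notin X_1$ and $0\le t\le h(x)$, let $P_tx$ be the point of its flow line with depth $D'=\varepsilon\mu e^{-t}$. We claim that
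$$\kappa(P_tx;dP_tv)\lesssim e^{-(h(x)-t)/2}\kappa(x;v).\tag{5}$$
Near $\Sigma$, the map $dP_t$ preserves $v_Z$ and $\operatorname{Im}\partial D(v)$, while $\operatorname{Re}\partial D(dP_tv)=\frac12D'\,d\log\mu(v)$. So Lemma 3 gives (5). Elsewhere $|dP_tv|\lesssim|v|$ and $|\partial D(dP_tv)|\lesssim|\partial D(v)|+D'|v|$, so (4) gives (5).

The rays $\gamma_x(t)=P_tx$ have bounded speed. For large $s$, a path of length at most $R+1$ from $\gamma_x(s)$ stays in $\{h\ge s-C(R+1)\}$. Applying (5) to this path gives (F2). Thus $\Omega$ funnels to $X_1$.

Every set $\{D\ge c\mu,\ \delta\ge c\}$ is relatively compact in $\Omega$. Indeed, either $\varphi$, and hence $\mu$, is bounded below, or $D\ge H-\varphi$ is bounded below. Since $h$ is Lipschitz, the completeness assertion follows.

**Moving to the centre of a cell.** Let $(A_i\xi,w)\in X_1$ with $|\xi|<3$. At bounded cost, increase $H$ by $C\mu_i$. For large $C$, (1) and (2) show that the disc
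$$\lambda\mapsto\big(A_i(\lambda\xi),\,we^{Q_i(\xi)-Q_i(\lambda\xi)}\big),\qquad|\lambda|<2,$$
has depth at least $\mu_i$. It takes us to the fibre over $Z_i$ at bounded cost, changing $H$ by $O(\varphi_i)$. Together with the compactness statement above, this shows that $X_1$ lies within bounded distance of its subset
$$X_2=\mathcal H\cup\bigcup_i\{(Z_i,w)\in X_1:H\le2\varphi_i\le H_0\}.$$

**Climbing out of a well.** Over $Z_i$, use the rays with $\arg w$ constant and $D=(b_i+\varphi_i)e^{-t}$. They start in $\mathcal H$ and satisfy (F1).

The function $f_i=w\exp(Q_i\circ A_i^{-1}-b_i)$ maps the part of $\Omega$ over $B_i$ into $\mathbb D$. By Lemma 4(2), it is infinitesimally $8$-Lipschitz from $\kappa$ to the Poincaré metric on
$$\Omega_i=\{x\in\Omega:Z\in B_i,\ H\le0\}.$$
A path can leave $\Omega_i$ only through $H=0$, where $-\log|f_i|\asymp b_i$. At parameter $s$ on a ray, $-\log|f_i|\asymp b_ie^{-s}$.

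For $s$ large in terms of $R$, paths of length $R+1$ from this point therefore stay in $\Omega_i$. Any ray point within distance $R$ lies over the same $Z_i$, and the two values of $f_i$ are within Poincaré distance $8(R+1)$. Now $f_i$ maps this fibre biholomorphically onto $\mathbb D$ and takes rays to radii. Thus (F2) follows from the same property of radii in $\mathbb D$.

So $X_2$ funnels to $\mathcal H$, and Lemma 1 finishes the proof. ∎

## 4. Proof of Theorem C

Take $N=1$. Near $0$ put
$$\varphi(z)=\exp(-t\log\log t),\qquad t=\log(1/|z|),$$
and extend $\varphi$ to a smooth radial exhaustion, strictly subharmonic off $K=\{0\}$.

Let $T_z(v)=z(1+cv/\log\log t)$. Then $\varphi\circ T_z/\varphi(z)\to e^{c\operatorname{Re}v}$ in $C^3$, which gives (T1). Condition (T2) holds because $t=o(\eta)$. Condition (T3) holds because $\varphi(z')\le\eta\varphi(z)$ implies $|z'|\le\eta|z|$.

Use the gain $G(z)=\varphi(8z)/\varphi(z)\asymp(\log t)^{\log8}$. Then $S(z)\lesssim\varphi(9z)$, and a neighbour of $z$ has $b_i\gtrsim\varphi(7z)$. Since $\rho$ is flat at $0$, the line $w=1$ has infinite order of contact with $\partial\Omega$ at $(0,1)$.

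**Lower bounds.** Let $\tau$ be the inverse of $r\mapsto\varphi(r)$, with $\tau(H)=0$ for $H\le0$. Put $\ell=\max(100|z|,\tau(H))$. Then $\delta\lesssim\varphi(\ell)$, and $\ell\to0$ exactly at $\Sigma$.

Consider a disc centred at a point with small $\ell$. By Lemma 4(1), it has $|z|\le2\ell$ on $\mathbb D_{1/8}$. Hence
$$|z'(0)|\lesssim\ell,\qquad|w'(0)|\lesssim\varphi(18\ell).\tag{6}$$
If $\ell=\tau(H)$, then $|z|\le\ell/9$ on a fixed smaller disc, and Lemma 4(3) gives $|w'(0)|\lesssim H$. Since $d\log\tau/d\log H\le1$, the function $\log\ell$ is infinitesimally Lipschitz near $\Sigma$. By Proposition 5, $\Omega$ is complete.

**The filling.** Write $a(r,\theta)=(0,e^{-\varphi(r)+i\theta})$ and $r_0=\tau(H_0)$. Consider a high point with $H=\varphi(r)$. If $|z|\le r/2$, a horizontal move of bounded cost takes it to $z=0$. If $r/3\le|z|\le r$, then (3) raises it at bounded cost to any height between $\varphi(r)$ and $\varphi(2r)$.

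It follows that $\mathcal H$ lies within bounded distance of $\mathcal A=\{a(r,\theta):0<r\le r_0\}$. Passing through $z=r/3$ also shows that $k(a(r,\theta),a(r',\theta))\lesssim1$ for $r\le r'\le2r$. So the rays $t\mapsto a(r_0e^{-t},\theta)$ satisfy (F1).

Suppose that $r$ is small and $k(a(r,\theta),a(r',\theta'))\le R$. The Lipschitz bound and (6) give $|\log(r/r')|\le C_R$ and $|\theta-\theta'|\le\varphi(C_Rr)$, with angles taken modulo $2\pi$. At radii at least $C_Rr$, a vertical move of bounded cost joins the two rays. This is (F2).

Hence $\mathcal A$ funnels to the circle $r=r_0$, and so to a point. Proposition 5 and Lemma 1 prove Theorem C. ∎

## 5. Proof of Theorem A

Write $Z=(\zeta,z)\in\mathbb C\times\mathbb C^{n-2}$. We construct an admissible $\varphi$ with $K=\overline{\mathbb D}\times\{0\}$. Its sublevel sets shrink slowly on average, which allows smooth wells. At every level, however, they shrink abruptly over a fine set of values of $\zeta$, and this makes the wells cheap to reach.

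### 5.1. The potential

Fix a small $\alpha>0$ and then a large $j_0$. In exponents, $O(\alpha)$ denotes a multiple of $\alpha$ bounded independently of $\alpha$. Other constants may depend on $\alpha$. For $j\ge j_0$ put
$$t_j=j^2(|\zeta|^2-1)-j,\qquad r_j=j^{-2}\sqrt{1+t_j^2},\qquad a_j=j^{20\alpha}F(t_j),$$
where $F(t)=\int_0^t(\pi/2+\arctan x)\,dx$. Since $r_j\asymp\big||\zeta|^2-1-1/j\big|+j^{-2}$, we have $r_i/r_j\lesssim(1+|i-j|)^3$ for all $i,j$.

Split the integers $j\ge j_0$ into consecutive blocks $[l,l+\lceil\log^2l\rceil)$. For each block choose a smooth $1$-periodic partition of unity $(p_j)$ on $\mathbb R$, indexed by the block. Require that each $p_j$ attains the value $1$ and that $|p_j^{(m)}|\le C_m\log^{2m}l$. Define functions $s_j(\zeta)$ by $s_{j_0}=0$ and
$$s_{j+1}=s_j+\sigma_j+10\alpha(\log l)\,p_j\big(l^{8\alpha}\operatorname{arsinh}t_l\big),\qquad\sigma_j=(\log j)^{-1/2},$$
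where $l$ begins the block containing $j$.

A complete block contributes a constant to $s_j$. Hence, differentiating with respect to $|\zeta|^2$, for $m\ge1$ we have
$$|s_j^{(m)}|\le C_m(j^{9\alpha}/r_j)^m,\qquad|a_j^{(m)}|\le C_mj^{20\alpha}(1+t_j^+)/r_j^m.\tag{7}$$
For $i\ge j$ and arbitrary $\zeta,\zeta'$,
$$s_i(\zeta)-s_j(\zeta')\le20\alpha\log j+o(1)(i-j)\qquad(j\to\infty).\tag{8}$$
Also $j/\sqrt{\log j}\lesssim s_j=o(j)$ for large $j$.

Fix a smooth convex $\chi\geq0$ that vanishes exactly on $(-\infty,0]$ and has $\chi''=1$ on $[1,\infty)$. Then $\chi(x+b)\lesssim\chi(x)+b^2$ for $b\ge1$. Define
$$u_j=a_j+\log(1+|z|^2e^{s_j}),\qquad\varphi=\sum_{j\ge j_0}\frac{e^{-j}}{\log^2j}\,\chi(u_j).$$
On compact sets each $C^m$ norm of $\chi(u_j)$ is at most $e^{o(j)}$, so $\varphi$ is smooth. It is an exhaustion, nondecreasing in $|z|$. Its zero set is $K=\overline{\mathbb D}\times\{0\}$, because $a_j\ge-Cj^{20\alpha}\log j$ and $s_j$ grows faster than this.

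**Plurisubharmonicity.** We have
$$(a_j)_{\zeta\bar\zeta}\gtrsim j^{20\alpha}\big(r_j^{-1}+|\zeta|^2r_j^{-2}\big).$$
By (7), this dominates $|(s_j)_{\zeta\bar\zeta}|$. So both $(a_j)_{\zeta\bar\zeta}$ and $(a_j+s_j)_{\zeta\bar\zeta}$ are at least $r_j^{-2}$. Therefore $u_j=\log(e^{a_j}+|z|^2e^{a_j+s_j})$ is psh. Where $u_j\ge1$,
$$\mathcal L_{\chi(u_j)}\gtrsim e^{-u_j}\mathcal L_{e^{u_j}}\ge\frac{|d\zeta|^2}{r_j^2}+\frac{|dz+z\,\partial(a_j+s_j)|^2}{|z|^2+e^{-s_j}}.\tag{9}$$

**Monotonicity.** We claim that
$$a_{j+1}\ge a_j-j^{-1/2},\qquad u_j>0\ \Longrightarrow\ u_{j+1}\ge u_j+\sigma_j/2.\tag{10}$$
Note that $t_{j+1}=(1+1/j)^2t_j+1+1/j$. If $a_j\ge-1$, then $t_j\ge-1$ and $t_{j+1}\ge t_j+1/2$. Thus $a_{j+1}\ge a_j+1$, and both claims hold.

If $a_j<-1$, use $|t|F'(t)\le1$ for $t<0$, and $|F(t_j)|\lesssim\log j$. These give $a_{j+1}-a_j\ge-Cj^{20\alpha-1}\log j$, which proves the first claim. If also $u_j>0$, the logarithmic term of $u_j$ exceeds $1$. It then increases by at least $(1-1/e)\sigma_j$, which proves the second.

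By (9) and (10), $\varphi$ is strictly psh off $K$.

For $Z\notin K$ let $J=J(Z)$ be the first index with $u_J(Z)>0$. It tends to infinity at $K$. By (10),
$$u_{J'}(Z)\ge3\quad\text{for some }J'=J+O(\sqrt{\log J}).\tag{11}$$

**Lemma 6.** *For small $\alpha$, the function $\varphi$ is admissible. Moreover $\eta=J+O(\log J)$, and $\zeta$ varies by $o(r_J)$ on $T_Z(\mathbb B)$.*

*Proof.* Evaluate $r_J$ and $\tau=(|z|^2+e^{-s_J})^{1/2}$ at $Z$. Consider the chart
$$v\mapsto(\zeta+cJ^{-9\alpha}r_Jv_1,\ z+c\tau v'),\qquad v\in\mathbb B.$$
By (7), $r_J$ and $|z|^2+e^{-s_J}$ vary by bounded factors on it. Since $t_{J-1}(\zeta)\le0$, we have $t_j^+\lesssim(2+j-J)^2$ on the chart for $j\ge J-1$.

A derivative of $\log(1+|z|^2e^s)$ of positive total order, and of order $m$ in $z,\bar z$, is $O((|z|^2+e^{-s})^{-m/2})$. Combine this with (7), (8) and $u_{J-1}(Z)\le0$. For $j\ge J-1$, it follows that $u_j^+$ and the $v$-derivatives of $u_j$ of orders $1,2,3$ are at most
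$$J^{O(\alpha)}e^{(j-J)/10}.$$

Shrink the chart by a factor $J^{-O(\alpha)}$ so that $u_{J-1}<\sigma_J/2$ on it. By (10), the terms of $\varphi$ with $j\le J-2$ then vanish. Summing the others bounds the $C^3$ norm of $\varphi$ in the chart by $J^{O(\alpha)}e^{-J}$.

The term $J'$ in (11) gives $\varphi(Z)\ge J^{-o(1)}e^{-J}$. By (7) and (9), it also bounds the Levi form at $v=0$ below by $J^{-O(\alpha)}e^{-J}$. Thus $\eta=J+O(\log J)$. One more shrinking by $J^{-O(\alpha)}$ gives (T1), provided $\alpha$ is small compared with $\beta$.

Condition (T2) follows from $r_J\ge J^{-2}$ and $\tau\ge e^{-o(J)}$.

Finally, if $\varphi(\zeta',z')\le\eta\varphi(Z)$, then $u_j(\zeta',z')\le0$ for some $j=J-O(\log J)$. Hence $|\zeta'|\le2$ and, by (8),
$$|z'|^2\le e^{-a_j(\zeta')-s_j(\zeta')}\le\tau^2\exp(J^{O(\alpha)}).$$
This gives (T3). ∎

For large $y$, define $E(y)$ by $\{\zeta:\varphi(\zeta,0)<e^{-y}\}=\{|\zeta|^2<E(y)\}$.

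**Lemma 7.**

1. *Near $K$, $\varphi(\zeta,2z)\le\eta^{o(1)}\varphi(\zeta,z)$.*
2. *$E(y)=1+1/y+O(y^{-2}\log y)$, and $E(y)-E(y+C)\ge y^{-2}$ for some constant $C$.*
3. *There is $c_0\in(0,1/2)$ with the following property. If $y$ is large and $\varphi(\zeta,0)\le c_0e^{-y}$, there is $(\zeta',z)$ with*
$$|\zeta'-\zeta|\lesssim y^{-3\alpha}(E(y)-|\zeta|^2),\qquad\varphi(\zeta',z)\asymp e^{-y},\qquad\varphi(\zeta',y^{4\alpha}z)\le\tfrac12e^{-y}.$$

*Proof.* (1) Let $J=J(\zeta,2z)$. Since $u_j(\zeta,2z)\le u_j(\zeta,z)+\log4$, we have $\varphi(\zeta,2z)\lesssim\varphi(\zeta,z)+e^{-J}$. By (11), $u_{J'}(\zeta,z)\ge1$, so $\varphi(\zeta,z)\ge J^{-o(1)}e^{-J}$.

(2) For $J=J(\zeta,0)$ we have $1/J<|\zeta|^2-1\le1/(J-1)$. Thus $t_{J+1}\ge1$, and $t_j\lesssim(2+j-J)^2$ for $j\geq J$. It follows that
$$\varphi(\zeta,0)\asymp e^{-J}J^{40\alpha}/\log^2J,$$
which gives both statements.

(3) We choose a small $c_1$, then a large integer $C_1$, and then $c_0$. Put $j=\lfloor y\rfloor+C_1$, and let $l$ begin its block. Define $y_1$ by $e^{-y_1}=c_1e^{-j}$. For small $c_0$, part 2 gives
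$$\Delta:=E(y_1)-|\zeta|^2\gtrsim y^{-2},\qquad r_l(\zeta)\le y^{o(1)}\Delta.$$
Increasing $|\zeta|^2$ by $O(l^{-8\alpha}r_l)$ moves $l^{8\alpha}\operatorname{arsinh}t_l$ through a full period. So there is $\zeta'$ on the same radius at which $p_j=1$, with $0\le|\zeta'|^2-|\zeta|^2\lesssim y^{-7\alpha}\Delta$.

This gives $|\zeta'-\zeta|\lesssim y^{-3\alpha}\Delta$; when $|\zeta|<1/2$, use $\Delta\asymp1$ and take a square root. It also gives $\varphi(\zeta',0)<c_1e^{-j}$. Choose $z$ with $\varphi(\zeta',z)=c_1e^{-j}$.

We have $a_j(\zeta')\le-1$, since otherwise $t_{j+4}\ge1$ and $\varphi(\zeta',0)\gg e^{-j}$. Suppose that $u_j(\zeta',y^{4\alpha}z)>0$. Then $y^{8\alpha}|z|^2e^{s_j}\ge e^{-a_j}/2$. Since $p_j=1$, (10) gives
$$u_{j+1}(\zeta',z)\ge10\alpha\log l-8\alpha\log y-1\ge\alpha\log j.$$
Hence $\varphi(\zeta',z)\gtrsim\alpha^2e^{-j}$, a contradiction for small $c_1$.

By (10), all terms of index at most $j$ therefore vanish at $(\zeta',y^{4\alpha}z)$. So
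$$\varphi(\zeta',y^{4\alpha}z)\lesssim\sum_{i>j}\frac{e^{-i}}{\log^2i}\big(\chi(u_i(\zeta',z))+\log^2y\big)\lesssim e^{-j},$$
with a constant independent of $C_1$. Take $C_1$ large. ∎

### 5.2. The domain and its metric

Put $\nu=3\alpha-\alpha^2$ and
$$q(\zeta,y)=\max\{1+1/y-|\zeta|^2,\ y^{\alpha-2}\},\qquad V(\zeta,y)=y^\nu q^\alpha.$$
For large $y$,
$$y^\alpha\le V\le y^{3\alpha},\qquad V\le y^2q.\tag{12}$$
Changing $y$ by $O(\log y)$ and $\zeta$ by $o(q)$ changes $q$ and $V$ by bounded factors.

Let $\Omega$ be the domain of Section 3 with gain $G(\zeta,z)=V(\zeta,\eta(\zeta,z))$. Its boundary contains the disc $\mathbb D\times\{0\}\times\{1\}$.

Since $r_J\lesssim q(\zeta,\eta)$, Lemma 6 shows that $G\asymp G(Z)$ on $T_Z(\mathbb B)$. Hence $S\lesssim G\varphi$, and a neighbour of $Z$ has $b_i\asymp G(Z)\varphi(Z)$.

**Lower bounds.** Near $\Sigma$ put $y=-\log\delta$ and $\theta=\arg w$, and regard $q,V$ as functions on $\Omega$. We claim that
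$$|d\zeta|\lesssim q\,\kappa,\qquad|dy|+e^y|d\theta|\lesssim V\kappa.\tag{13}$$
Take a disc, and let $y,q,V$ be the values at its centre. By Lemma 4(1), $\eta\ge y-C$ on $\mathbb D_{1/8}$, so $|\zeta|^2\le E(y-C)$ there. Schwarz–Pick and Lemma 7(2) give $|\zeta'(0)|\lesssim q$, and $E(y-C)-|\zeta(\lambda)|^2\lesssim q$ on $\mathbb D_{1/16}$. On this smaller disc,
$$S\lesssim q^\alpha\eta^\nu e^{-\eta}\lesssim Ve^{-y}.$$
Lemma 4(3) now proves (13).

From (12) and (13),
$$|d(y^{1-\nu})|\lesssim\kappa,\qquad|d\log q|\lesssim\kappa.\tag{14}$$
Thus $y$ is bounded above on $k$-bounded sets, and **$\Omega$ is complete** by Proposition 5.

Suppose that two points are within distance $R$, and that $y$ is large in terms of $R$. Integrating (14) and then (13) along a geodesic gives
$$|\log(q/q')|\le C_R,\quad|\zeta-\zeta'|\le C_Rq,\quad|y-y'|\le C_RV,\quad|\theta-\theta'|\le e^{-y+C_RV}.\tag{15}$$

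**The matching upper bound.** Write $\langle\zeta,y,\theta\rangle=(\zeta,0,\exp(-e^{-y}+i\theta))$. If $y$ is large and $\varphi(\zeta,0)\le c_0e^{-y}$, then
$$k(\langle\zeta,y,\theta\rangle,\langle\zeta,y',\theta\rangle)\lesssim1/V(\zeta,y)\qquad(y-1\le y'\le y).\tag{16}$$
To see this, take $(\zeta',z)$ from Lemma 7(3). The horizontal moves from $(\zeta,0)$ to $(\zeta',0)$ and then to $(\zeta',z)$ cost $O(y^{-3\alpha})$. By (3), raising the height to $e^{-y'}$ costs $O(y^{-\beta}+1/V)$. Return by the same horizontal discs, and use (12).

### 5.3. The filling

Take $H_0=e^{-y_0}$ with $y_0$ so large that the estimates above hold for $y\ge y_0/2$. Put
$$\mathcal A=\{\langle\zeta,y,\theta\rangle:y\ge y_0,\ |\zeta|^2\le1+1/y-y^{\alpha-2}\},\qquad\mathcal A_0=\mathcal A\cap\{\zeta=0\}.$$
By Lemma 7(2), points of $\mathcal A$ satisfy $\varphi(\zeta,0)\le c_0e^{-y}$ and $E(y)-|\zeta|^2\asymp q$. In particular $\mathcal A\subset\mathcal H$. On $\mathcal H$ we have $\delta=H$, so the two uses of $y$ agree.

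**Step 1: $\mathcal H$ lies within bounded distance of $\mathcal A$.** High points with $H$ bounded below form a relatively compact set, so assume that $H$ is small. By (3), Lemma 7(1) and $G\ge\eta^\alpha$, we can arrange at bounded cost that $\varphi(\zeta,2z)\le c_0H$. Move horizontally to $z=0$.

Now $|\zeta|^2\le1+1/y+O(y^{-2}\log y)$. Decreasing $y$ by $2y^\alpha$ brings the point into $\mathcal A$. By (12) and (16), this has bounded cost.

**Step 2: $\mathcal A$ funnels to $\mathcal A_0$.** Use the rays with $y,\theta,\arg\zeta$ fixed and
$$|\zeta|^2=(1+1/y)(1-e^{-t}),\qquad\text{so that}\quad q=(1+1/y)e^{-t}.$$
The horizontal disc $|\zeta|^2<E(y)$ gives (F1).

Suppose that ray points with parameters $s,s'$ are within distance $R$, where $s$ is large. Then $y$ is large, since $q\ge y^{\alpha-2}$. So (15) applies and bounds $|s-s'|$.

Let $t\le s-T$. Write $\zeta_t,\zeta'_t$ for the positions on the two rays, and $q_t,V_t$ for the values on the first. Then $q_t\ge e^Tq$ and $V_t\ge e^{\alpha T}V$. By (12) and (15), both $|1/y-1/y'|$ and $|\arg\zeta-\arg\zeta'|$ are $O_R(q)$. For $T$ large in terms of $R$, we therefore have
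$$|\zeta_t-\zeta'_t|\le cq_t,\qquad|y-y'|\le V_t,\qquad|\theta-\theta'|\le e^{-(y-V_t)}.$$

Move both points to the level $y^*=y-V_t\ge y/2$. Each needs $O(V_t)$ steps of (16), and each step costs $O(1/V_t)$. At level $y^*$ the depths are at least $e^{-y^*}/2$. One vertical and one horizontal move, each of bounded cost, now join the points. The total cost is bounded independently of $R$, which proves (F2).

**Step 3: $\mathcal A_0$ funnels to the circle $y=y_0$.** Use the rays with $\theta$ fixed and $y_t^{1-\nu}=y_0^{1-\nu}+t$. Since $V(0,y)\asymp y^\nu$, (16) gives (F1).

For ray points within distance $R$, with $s$ large, (14) and (15) give
$$|s-s'|\le C_R,\qquad|\theta-\theta'|\le\exp(-y_s+C_Ry_s^\nu).$$
Also $y_s-y_t\ge y_s^\nu(s-t)$ for $t\le s$. So $|\theta-\theta'|\le e^{-y_t}$ when $t\le s-C_R$, and a vertical move proves (F2).

The circle is bounded, so it funnels to a point. By Proposition 5 and Lemma 1, $\Omega$ is Gromov hyperbolic. ∎

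## 6. Proof of Theorem B

Let $r$ be a smooth defining function of $\Omega\subset\mathbb C^2$. We rescale along a maximal boundary curve, extending the approach of [ADF] for worm domains.

**Step 1: leaves.** Let $f=(f_1,f_2)$ be a nonconstant holomorphic germ in $\partial\Omega$. Choose coordinates $(z,w)$ with $f(0)=0$ and $r_w(0)\ne0$. Then $f_2'=-(r_z/r_w)(f)f_1'$. So $f_1$ is nonconstant, and we may assume that $f_1=\lambda^m$.

Along each ray from $0$ in the $z$-plane, every branch of $f_2(z^{1/m})$ solves $dw/dz=-r_z/r_w$ with $w(0)=0$. By uniqueness for ordinary differential equations, the branches agree. The image is therefore a holomorphic graph, determined by $r$ and the point.

These germs glue to maximal connected, injectively immersed Riemann surfaces, which we call leaves. Every nonconstant disc in $\partial\Omega$ maps holomorphically into a leaf.

Fix a leaf $M$. It carries a nonconstant bounded holomorphic function, so it is noncompact and has a universal covering $\pi:\mathbb D\to M$. Its Poincaré distance $k_M$ is complete, hence unbounded.

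**Step 2: coordinates.** Since $\pi'$ has no zeros, there is a holomorphic $v:\mathbb D\to\mathbb C^2$ with $\det(\pi',v)=1$. The map $\Phi(\zeta,w)=\pi(\zeta)+wv(\zeta)$ is locally biholomorphic near $\mathbb D\times\{0\}$. Locally uniformly in $\zeta$,
$$r\circ\Phi=\operatorname{Re}(a(\zeta)w)+O(|w|^2),\qquad a=2\partial r(v)\ne0.$$

Put $\Phi_\epsilon(\zeta,w)=\Phi(\zeta,\epsilon w)$. Then $\epsilon^{-1}r\circ\Phi_\epsilon\to\operatorname{Re}(aw)$ in $C^2_{\rm loc}$, so $\{\operatorname{Re}(aw)<0\}$ is Levi pseudoconvex. The map $w\mapsto-w$ exchanges the two sides of its boundary, which is therefore Levi flat. This recovers the classical fact that $\arg a$ is harmonic. Multiplying $v$ by a zero-free holomorphic function, we may assume that $a>0$.

Write $v=a\mathbf n+b\pi'$, where $\mathbf n$ is the normal field with $2\partial r(\mathbf n)=1$. Since $r\circ\pi=0$, we have $\mathcal L_r(\pi',\pi')=0$. Thus $a_{\bar\zeta}=2a\,\mathcal L_r(\mathbf n,\pi')$. As $a$ is real and $\pi$ is bounded,
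$$|\nabla\log a|\lesssim|\pi'|\lesssim(1-|\zeta|^2)^{-1}.\tag{17}$$

**Step 3: the limit metric.** Let $\mathbb H=\{\operatorname{Re}w<0\}$. On any compact subset of $\mathbb D\times\mathbb H$, for small $\epsilon$, the map $\Phi_\epsilon$ is a local biholomorphism into $\Omega$. We claim that there
$$\tfrac12\kappa_{\mathbb D\times\mathbb H}\le\Phi_\epsilon^*\kappa_\Omega\le2\kappa_{\mathbb D\times\mathbb H}.\tag{18}$$
The upper bound follows by exhausting $\mathbb D\times\mathbb H$ by bidiscs.

For the lower bound, take discs $f_j$ in $\Omega$ centred at $\Phi_{\epsilon_j}(\zeta_j,w_j)$, where $\epsilon_j\to0$ and $(\zeta_j,w_j)\to(\zeta,w)\in\mathbb D\times\mathbb H$. Bounded pseudoconvex domains with $C^1$ boundary are taut [KR]. So a subsequence converges to a disc in $\partial\Omega$. By Step 1, this disc is $\pi\circ g$ for some holomorphic $g:\mathbb D\to\mathbb D$ with $g(0)=\zeta$.

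Fix $s<1$. The local inverses of $\Phi$ along $(g,0)$ give, for large $j$, a factorization $f_j=\Phi\circ(g_j,h_j)$ on $\mathbb D_s$. Here $(g_j,h_j)\to(g,0)$ and $(g_j,h_j)(0)=(\zeta_j,\epsilon_jw_j)$. Since $\operatorname{Re}h_j<C_s|h_j|^2$, the map
$$\Big(g_j,\ \frac{h_j}{\epsilon_j(1-C_sh_j)}\Big)$$
sends $\mathbb D_s$ into $\mathbb D\times\mathbb H$. Apply the Schwarz lemma, let $j\to\infty$, and then let $s\to1$. This proves (18).

Closed balls in $\mathbb D\times\mathbb H$ are compact. So (18) gives a lifting property: for a fixed compact set and a fixed $R$, if $\epsilon$ is small, every path of length at most $R$ starting at $\Phi_\epsilon(x)$, with $x$ in that set, lifts to a path from $x$ of at most twice its length.

**Step 4: fat quadrilaterals.** Fix $\zeta_0=0$, $\zeta_1\in\mathbb D$ and $T>0$. Put $\gamma_i(t)=\Phi_\epsilon(\zeta_i,-e^t)$ for $0\le t\le T$. On compact sets,
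$$\log|r\circ\Phi_\epsilon|=\log\epsilon+\log a+\log|\operatorname{Re}w|+o(1).$$
By (17), $\log a+\log|\operatorname{Re}w|$ is Lipschitz for the Kobayashi distance of $\mathbb D\times\mathbb H$. For small $\epsilon$, (18) and lifting therefore give
$$c|s-t|-1\le k(\gamma_i(s),\gamma_i(t))\le|s-t|,$$
with $c>0$ independent of $\zeta_1$ and $T$. They also give
$$k(\gamma_0(t),\gamma_1(t))\le2k_{\mathbb D}(0,\zeta_1),\qquad k(\gamma_0(s),\gamma_1(t))\ge\tfrac12k_M(\pi(0),\pi(\zeta_1))-1.$$
For the last bound, note that as $\epsilon\to0$, the first coordinates of the lifted endpoints accumulate only in $\pi^{-1}(\pi(\zeta_1))$.

Join corresponding endpoints of $\gamma_0$ and $\gamma_1$ by paths whose lengths are within $1$ of the distances. The resulting quadrilateral has quasi-geodesic sides with uniform constants. The distance from $\gamma_0(T/2)$ to the other three sides is at least
$$\min\Big\{\tfrac12k_M(\pi(0),\pi(\zeta_1))-1,\ \ \tfrac{cT}2-2k_{\mathbb D}(0,\zeta_1)-2\Big\}.$$
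Choosing first $\zeta_1$, then $T$, and then $\epsilon$ makes this arbitrarily large.

In a Gromov hyperbolic length space, quasi-geodesic quadrilaterals with fixed constants are uniformly thin, by the stability theorem [V, Section 3]. Hence $\Omega$ is not Gromov hyperbolic. ∎

## References

- [ADF] L. Arosio, G. M. Dall'Ara, M. Fiacchi, *Worm domains are not Gromov hyperbolic*, J. Geom. Anal. 33 (2023); arXiv:2208.02062.
- [BB] Z. Balogh, M. Bonk, *Gromov hyperbolicity and the Kobayashi metric on strictly pseudoconvex domains*, Comment. Math. Helv. 75 (2000).
- [BS] M. Bonk, O. Schramm, *Embeddings of Gromov hyperbolic spaces*, Geom. Funct. Anal. 10 (2000).
- [Bo] B. Bowditch, *Uniform hyperbolicity of the curve graphs*, Pacific J. Math. 269 (2014).
- [E1] A. Edigarian, *Non-comparable invariant metrics and failure of Gromov hyperbolicity on a real-analytic pseudoconvex domain*, arXiv:2610.36124.
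- [E2] A. Edigarian, *Kobayashi completeness of pseudoconvex domains: finite type and a smooth counterexample*, arXiv:2610.28833.
- [F1] M. Fiacchi, *Gromov hyperbolicity of pseudoconvex finite type domains in $\mathbb C^2$*, Math. Ann. 382 (2022).
- [F2] M. Fiacchi, *On the Gromov hyperbolicity of the minimal metric*, arXiv:2310.14742.
- [FL] J. E. Fornæss, L. Lee, *Asymptotic behavior of the Kobayashi metric in the normal direction*, Math. Z. 261 (2009).
- [GS] H. Gaussier, H. Seshadri, *On the Gromov hyperbolicity of convex domains in $\mathbb C^n$*, arXiv:1312.0368.
- [Gr] I. Graham, *Boundary behavior of the Carathéodory and Kobayashi metrics on strongly pseudoconvex domains in $\mathbb C^n$ with smooth boundary*, Trans. Amer. Math. Soc. 207 (1975).
- [KR] N. Kerzman, J.-P. Rosay, *Fonctions plurisousharmoniques d'exhaustion bornées et domaines taut*, Math. Ann. 257 (1981).
- [NTT] N. Nikolov, P. J. Thomas, M. Trybuła, *Gromov (non)hyperbolicity of certain domains in $\mathbb C^2$*, arXiv:1403.7673.
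- [S] A. D. Sarkar, *Gromov hyperbolicity, finite type, and subellipticity on $\mathbb C$-convex domains*, arXiv:2610.10445.
- [V] J. Väisälä, *Gromov hyperbolic spaces*, Expo. Math. 23 (2005).
- [WZ] T. Wang, A. Zimmer, *Gromov hyperbolicity of intrinsic metrics from isoperimetric inequalities*, preprint (2024).
- [Z1] A. Zimmer, *Gromov hyperbolicity and the Kobayashi metric on convex domains of finite type*, Math. Ann. 365 (2016).
- [Z2] A. Zimmer, *Gromov hyperbolicity, the Kobayashi metric, and $\mathbb C$-convex sets*, Trans. Amer. Math. Soc. 369 (2017).
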